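\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\OO}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\n}{\mathbf n}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Ideals, Wronskians and intersection theory]{Ideals, Wronskians and intersection theory\\ on Hilbert schemes of nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Ran: on the relative Hilbert scheme of a family of nodal curves, over a base of any dimension, every polynomial in the Chern classes of the tautological bundles is a computable linear combination of twisted diagonals, node scrolls and node sections. The proof uses neither the cycle map nor local equations for the Hilbert scheme. It rests on elementary modifications of ideals and on the divisor of one Wronskian.
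\end{abstract}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Overview}

A smooth projective curve of degree $d$ and genus $g$ acquires $\binom{d-1}{2}-g$ double points under a general projection to the plane. For a pencil of curves with $\sigma$ nodal members, mapped to $\PP^3$ by a line bundle $L$ of fibre degree $d$, the virtual number of double points on fibres is
\begin{equation}\label{double}
(d-3)L^2-2L\omega-\tfrac12(\omega^2-\sigma),
\end{equation}
where $\omega$ is the relative canonical class. Both are Chern numbers on a Hilbert scheme of pairs of points. Ran \cite{taut} showed how to compute all numbers of this kind, and the cycle classes behind them, for any number of points and any base. The purpose of this paper is to give a short proof of his theorem.

\subsection{Setting}
Let $\pi:X\to B$ be a flat projective family of nodal curves over a complex variety. Write $H^m=X^{[m]}_B$ for its relative Hilbert scheme of length-$m$ subschemes. A vector bundle $E$ on $X$ gives a \emph{tautological bundle} $\Lambda_m(E)$ on $H^m$, with fibre $H^0(E|_Z)$ at $Z$.

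Ran's \emph{tautological module} is spanned by three kinds of classes on $H^m$. The \emph{diagonals} parametrize divisors $\sum n_ip_i$ and their limits. The \emph{node scrolls} are $\PP^1$-bundles over Hilbert schemes of partially normalized singular fibres. The \emph{node sections} are cut on the scrolls by $c_1(\Lambda_m(\OO))$. Each may be twisted by simpler classes. The main theorem of \cite{taut}, which is Theorem \ref{main} below, expresses every polynomial in the Chern classes of $\Lambda_m(E)$ as an element of this module.

\subsection{The earlier proof}
A formal induction on $m$ reduces the theorem to two facts. The module is preserved by multiplication by $c_1(\Lambda_m(\OO))$, and by the \emph{transfer}, which adds a point to a subscheme. We keep this induction. The difficulty lies in the two facts.

In \cite{taut} they are deduced from a structure theory developed in \cite{note, structure}. This comprises local models of the Hilbert scheme and of the two-step flag Hilbert scheme, the Blowup Theorem for the cycle map, and the Node Scroll Theorem. The small diagonal is then identified with the blowup of a monomial ideal, the boundary of each ordered diagonal is decomposed, and a multiplicity in the transfer is extracted from the equations of the flag scheme. The later account \cite{diffeq} recasts the resulting rules as differential equations and relies on \cite{taut} for their proofs.

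\subsection{Method}
We replace this structure theory by three observations.
\begin{enumerate}
\item The direct image of an ideal from the normalization of a node is again an ideal, if it vanishes at both preimages of the node. Its fibre at the node is a sum of two lines, and the node scroll is the projectivization of that fibre. The polarization of the scroll is read off from a filtration (\S\ref{scrolls}).
\item On a diagonal, the Wronskian compares $\det\Lambda_m(\OO)$ with a product of powers of $\omega$. Only its divisor is needed. Near a node it is a monomial, because monomials are eigenvectors of $x\partial_x-y\partial_y$ (\S\S\ref{wronskian}--\ref{divisor}).
\item The projectivization of the universal ideal is a flat family of \emph{reduced} curves. So there are no multiplicities to compute in the transfer (\S\ref{transfer}).
\end{enumerate}
No result of Ran's papers is assumed. The arguments also apply when the generic fibre is singular. This case arises in the recursion whenever two nodes appear along the same divisor of $B$.

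\subsection{Sources}
The theorem is Ran's. So, up to notation, are the rules \eqref{lamQ}, \eqref{lamF}, \eqref{tauG}--\eqref{tauF} and the basic case of \eqref{lamG}, and the idea of using the cross-sections $Q$ in place of node sections \cite{taut, structure, diffeq}. The classification in \S\ref{ideals} is in \cite{note}. The induction comes from \cite{geo, taut}. Its counterpart for surfaces, with the flag scheme viewed as the projectivized universal ideal, is in \cite{lehn, egl}.

Our construction of the scrolls adapts the presentation schemes used for compactified Jacobians by Oda--Seshadri \cite{os} and Altman--Kleiman \cite{ak}. Lemma \ref{flat} is known for torsion-free sheaves on nodal curves (see Esteves--Pacini \cite[\S5]{ep}), and its flatness assertion is also in \cite{geo, note}. Wronskians are a standard tool for ramification problems on nodal families; see \cite{gr, ps}. What is new here is the derivation of the whole calculus from these elementary constructions.

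\section{Preliminaries}

We work over $\C$ and make local computations in analytic coordinates. Chow groups $A_\bullet$ and operational Chow rings $A^\bullet$ have rational coefficients. We use freely the projection formula and the compatibility of flat pullback with proper push-forward \cite[Ch.~1--3, 17]{ful}. We also use the local criterion of flatness: on a flat family, equations that restrict to a regular sequence on a fibre define, locally, a flat subfamily. Projectivizations parametrize invertible quotients.

\subsection{Families and boundary data}\label{boundary}
A \emph{family} is a flat projective morphism $X\to B$, with $B$ a variety, whose fibres are nodal curves, possibly disconnected. We require that the generic fibre be smooth (the setting of \cite{taut}) or that $B$ be normal.

Near a node, $X$ is given by $xy=t$ for a function $t$ on $B$, and $\omega=\omega_{X/B}$ is generated by $dx/x=-dy/y$. By our requirement, $t$ is either a non-zero-divisor or zero. We call the node \emph{transient} in the first case and \emph{persistent} in the second.

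Nodes with an ordering of their branches form a scheme $\Sigma$, finite over $B$ and locally isomorphic to $\{t=0\}$. A \emph{boundary datum} is the normalization $B^\theta$ of an irreducible component of $\Sigma$, with its node $\theta:B^\theta\to X$. Separating the branches gives a new family $X^\theta/B^\theta$, with maps
\[
\nu:X^\theta\to X\times_BB^\theta,\qquad \phi:X^\theta\to X.
\]
The preimages of the node are disjoint sections $\theta_x,\theta_y$ of the smooth locus. Their cotangent classes are denoted $\psi_x,\psi_y$. The ideal of $\theta$ in $X\times_BB^\theta$ is $\nu_*\OO(-\theta_x-\theta_y)$. The quotient $\nu_*\OO/\OO$ is the trivial line bundle on $\theta$, via the difference of values at $\theta_x$ and $\theta_y$. The canonical class of the new family is $\phi^*\omega-\theta_x-\theta_y$, and we denote its Hilbert schemes by $H^k_\theta$.

\subsection{Ideals at a node}\label{ideals}
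Let $I$ be an ideal of finite colength $n>0$ in $\C\{x,y\}/(xy)$, with images $(x^a)$ and $(y^b)$ on the two branches. Multiplying by $x$ and by $y$ shows that
$(x^{a+1},y^{b+1})\subset I\subset(x^a,y^b)$.
Hence either $I=(x^a,y^b)$ and $n=a+b-1$, or $I$ is principal, $I=(x^a+cy^b)$ with $c\neq0$ and $n=a+b$.

\subsection{Discriminant and norm}
On any Hilbert scheme, $\I$ denotes the ideal of the universal subscheme $Z$, and
\[
\lambda=c_1(\Lambda_m(\OO)).
\]
The discriminant class $\Gamma^{(m)}$ of \cite{taut} is $-\lambda$.

A class $\gamma\in A^\bullet(X)$ acts on $H^m$ through its \emph{norm} $N(\gamma)\in A^\bullet(H^m)$. For a variety $V$ over $H^m$, the class $N(\gamma)\cap[V]$ is the push-forward of $\gamma\cap[Z_V]$ by the finite flat map $Z_V\to V$. It depends additively on the cycle $[Z_V]$. Near a section $s$ of the smooth locus, both $s$ and $Z$ are Cartier divisors. Since $Z\cdot[s]=s\cdot[Z]$ \cite[Theorem 2.4]{ful}, we have
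\begin{equation}\label{norm}
c_1(s^*\I)=-N(s).
\end{equation}

\section{The tautological module}

Fix a family $X/B$ and a $\Q$-subalgebra $R\subset A^\bullet(X)$ containing $\omega$. In this section we construct the tautological module $T^m_R\subset A_\bullet(H^m)$ (Definition \ref{def}) and prove the following.

\begin{thm}[Module Theorem]\label{module}
Multiplication by $\lambda$, and by $N(\gamma)$ for $\gamma\in R$, preserves $T^m_R$ and is given on generators by explicit recursive rules.
\end{thm}

\subsection{Node scrolls via normalization}\label{scrolls}
Fix a boundary datum $\theta$ and integers $a,b\geq1$, $k\geq 0$. On the universal curve over $H^k_\theta$, put
\[
\J=\I(-a\theta_x-b\theta_y).
\]
Its restrictions $J_x,J_y$ to $\theta_x,\theta_y$ are line bundles on $H^k_\theta$. As $a,b\geq1$, the sheaf $\nu_*\J$ is an ideal on $H^k_\theta\times_BX$, and we have an exact sequence
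\begin{equation}\label{push}
0\to\OO/\nu_*\J\to\nu_*(\OO/\J)\to\OO_\theta\to0.
\end{equation}
Thus $\OO/\nu_*\J$ is flat of length $k+a+b-1$, and it defines a morphism
\[
Q_{a,b}:H^k_\theta\to H^{k+a+b-1}.
\]
The fibre of $\nu_*\J$ along $\theta$ is $J_x\oplus J_y$. Over its projectivization, the kernel of $\nu_*\J\to\theta_*\OO(1)$ is an ideal with flat quotient of length $k+a+b$. This defines the \emph{node scroll}
\[
F_{a,b}=\PP(J_x\oplus J_y)\longrightarrow H^{k+a+b}.
\]
Off the two coordinate sections, the ideals it parametrizes are principal at $\theta$. Over a subscheme that misses $\theta_x$ and $\theta_y$, it adjoins the punctual schemes $(x^a+cy^b)$ and their two limits. It is the scroll $F^{a+b}_b(\theta)$ of \cite{taut}.

For $\beta\in A_\bullet(H^k_\theta)$, let $Q_{a,b}[\beta]$ be the push-forward of $\beta$, and let $F_{a,b}[\beta]$ be the push-forward of its pullback to the scroll. We add a superscript $\theta$ when necessary. On $H^k_\theta$, set
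\[
e_{a,b}=\lambda+\tbinom a2\psi_x+\tbinom b2\psi_y-aN(\theta_x)-bN(\theta_y).
\]

\begin{prop}
We have
\begin{align}
\lambda\, Q_{a,b}[\beta]&=Q_{a,b}[e_{a,b}\beta],\label{lamQ}\\
\lambda\, F_{a,b}[\beta]&=Q_{a+1,b}[\beta]+F_{a,b}[e_{a,b+1}\beta]
=Q_{a,b+1}[\beta]+F_{a,b}[e_{a+1,b}\beta].\label{lamF}
\end{align}
\end{prop}

\begin{proof}
Filter $\OO/\J$ by
\[
\OO\supset\I\supset\I(-\theta_x)\supset\dots\supset\I(-a\theta_x)\supset\I(-a\theta_x-\theta_y)\supset\dots\supset\J.
\]
By \eqref{norm}, the successive quotients push down to $\Lambda_k(\OO)$ and to line bundles of classes $i\psi_x-N(\theta_x)$ for $0\le i<a$ and $j\psi_y-N(\theta_y)$ for $0\le j<b$. So \eqref{push} gives $Q_{a,b}^*\lambda=e_{a,b}$, which is \eqref{lamQ}.

It follows that $\lambda$ pulls back to $e_{a,b}+c_1(\OO(1))$ on $F_{a,b}$. The zero divisor of $J_y\to\OO(1)$ is the section $\PP(J_x)$. The ideal on this section is $\nu_*\J(-\theta_x)$, which is that of $Q_{a+1,b}$. Since $e_{a,b}+c_1(J_y)=e_{a,b+1}$, we get the first equality of \eqref{lamF}. The second follows by symmetry.
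\end{proof}

\subsection{Diagonals and their Wronskian}\label{wronskian}
Let $\n=(n_1,\dots,n_r)$ be positive integers with sum $m$. Let $U\subset X^r_B$ be the set of tuples $(p_1,\dots,p_r)$ of smooth points of a fibre. Let $D_\n\subset X^r_B\times_BH^m$ be the closure of the graph of
\[
U\to H^m,\qquad (p_1,\dots,p_r)\mapsto\textstyle\sum n_ip_i.
\]
It is reduced of pure dimension $\dim B+r$, and contains $U$ as a dense open subset. For $\alpha_1,\dots,\alpha_r\in R$, the \emph{twisted diagonal} $\Gamma_\n[\alpha]=\Gamma_\n[\alpha_1,\dots,\alpha_r]$ is the push-forward to $H^m$ of $\prod p_i^*\alpha_i\cap[D_\n]$. For $m=0$ it is $[B]$. In \cite{taut} this class is divided by the number of permutations fixing $\n$.

Over $U$, the determinant of the restriction map $\OO_Z\to\bigoplus\OO_{n_ip_i}$ is the \emph{Wronskian}
\[
w:\det\Lambda_m(\OO)\longrightarrow\bigotimes_i p_i^*\omega^{\otimes\binom{n_i}2}.
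\]
It is invertible where the $p_i$ are distinct. Regarding it as a rational section on $D_\n$, we obtain
\begin{equation}\label{divw}
\lambda\cap[D_\n]=\sum_i\tbinom{n_i}2\,p_i^*\omega\cap[D_\n]-\dv(w).
\end{equation}
Suppose that functions $f_1,\dots,f_m$ give a local frame of $\Lambda_m(\OO)$, and let $\partial$ be the vector field dual to a local generator of $\omega$. Then, up to a nonzero constant, $w$ is the determinant whose $l$-th row consists of the values $(\partial^jf_l)(p_i)$, $0\le j<n_i$.

To describe $w$ at a node we use the reduced surface
\[
Y=\{\xi^a=u\eta^b\}\subset\A^2_{\xi,\eta}\times\C^*_u\qquad(a,b\geq1).
\]
If $C$ is the curve $\xi=\eta=0$ on $Y$, then $\dv\xi=bC$ and $\dv\eta=aC$. The map $\xi\eta:Y\to\A^1$ is flat, it is smooth off $C$, and its fibre over $0$ has cycle $(a+b)C$.

\begin{lem}\label{local}
Consider one of the following families of divisors, where $\xi\eta\neq0$:
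\begin{enumerate}
\item[(i)] $(a+b)p$, with $p=(\xi,\eta)$, near a transient node;
\item[(ii)] $ap+bp'$, with $p=(\xi,0)$ and $p'=(0,\eta)$, near a persistent node.
\end{enumerate}
Every ideal $(x^a+cy^b)$, $c\ne0$, is a limit of the family. Near such a limit, the closure of the graph of the family is $\{\xi\eta=t\}\subset Y\times B$ in case {\rm(i)}, and $Y\times B$ in case {\rm(ii)}. In both cases $w^2$ is a unit times $(\xi\eta)^{ab}$.
\end{lem}

\begin{proof}
The curve is $xy=\epsilon\xi\eta$, with $\epsilon=1$ in (i) and $\epsilon=0$ in (ii). In both cases the divisor has equation
\[
\Phi=(x-\xi)^a(1-y/\eta)^b.
\]
Put $u=\xi^a/\eta^b$ and expand. The monomial $\xi^{a-i}\eta^{-j}x^iy^j$ equals $\epsilon^j\xi^{a-i+j}x^{i-j}$ if $i\geq j$, and $\epsilon^iu\eta^{b-j+i}y^{j-i}$ if $i<j$. Therefore
\[
\Phi=x^a+(-1)^{a+b}uy^b+\Phi_0,
\]
where $\Phi_0$ is a combination of $1,x,\dots,x^{a-1},y,\dots,y^{b-1}$ whose coefficients are polynomials in $\xi,\eta,u$ vanishing at $\xi=\eta=0$. Thus $\Phi=0$ extends the family flatly across $\xi=\eta=0$ in the proposed model, with the stated limits. The model is reduced and $\xi\eta\neq0$ is dense in it. In case (i) this holds because the model is flat over $B$, and smooth over $B$ where $t\neq0$. So the model maps to the closure of the graph.

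Near $(x^a+cy^b)$ in the Hilbert scheme, the monomials
\[
1,x,\dots,x^{a-1},y,\dots,y^b
\]
form a frame of $\Lambda_{a+b}(\OO)$. The coefficient of $y^b$ in the expansion of $x^a$ is a holomorphic function, and by the formula for $\Phi$ it equals $\pm u$ on the graph. Together with $\xi$ and $\eta$, it provides the inverse map.

Finally, each monomial of the frame is an eigenvector of $\partial=x\partial_x-y\partial_y$. So the row of $x^i$ in $w$ is $\xi^i$ times a constant vector, and the row of $y^j$ is $\eta^j$ times a constant vector. Hence $w$ is a constant times $\xi^{\binom a2}\eta^{\binom{b+1}2}$. The constant is nonzero because $w$ is generically invertible. Since $\xi^a=u\eta^b$, both $w^2$ and $(\xi\eta)^{ab}$ are units times $\eta^{b(a+b)}$.
\end{proof}

\subsection{The divisor of the Wronskian}\label{divisor}
In the next statement, some blocks of $\n$ are placed at nodes. We write $\Gamma'$ for the twisted diagonal formed on the boundary family by the remaining blocks, with the pullbacks of their classes $\alpha_i$.

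A \emph{chain} is a sequence $\theta_1,\dots,\theta_s$, $s\ge1$, in which $\theta_1$ is a boundary datum of $X/B$ and each later term is a boundary datum of the preceding boundary family. We require all the nodes to be transient in $X/B$ and all the bases to have dimension $\dim B-1$. In other words, a chain records $s$ distinct nodes, with ordered branches, that appear along the same divisor of $B$. Let $\mu_l$ be the order of vanishing, along that divisor, of the function $t_l$ attached to the $l$-th node.

\begin{prop}\label{diagonal}
We have
\begin{equation}\label{lamG}
\begin{split}
\lambda\,\Gamma_\n[\alpha]={}&\sum_i\tbinom{n_i}2\Gamma_\n[\dots,\omega\alpha_i,\dots]\\
&-\sum_{i<j}n_in_j\,\Gamma_{(n_i+n_j,\dots)}[\alpha_i\alpha_j,\dots]-\Delta_{\rm tr}-\Delta_{\rm per},
\end{split}
\end{equation}
where the second sum merges the blocks $i$ and $j$, and
\begin{align*}
\Delta_{\rm tr}&=\sum\frac{n_{i_1}\cdots n_{i_s}}{2^{s+1}}\Big(\sum_{l}a_lb_l\mu_l\Big)
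F^{\theta_1}_{a_1,b_1}\big[\theta_1^*\alpha_{i_1}\cdots F^{\theta_s}_{a_s,b_s}[\theta_s^*\alpha_{i_s}\,\Gamma']\cdots\big],\\
\Delta_{\rm per}&=\sum_{\theta,\,i}\tbinom{n_i}2Q^\theta_{n_i,1}[\theta^*\alpha_i\,\Gamma']
+\sum_{\theta,\,i<j}\tfrac{n_in_j(n_i+n_j)}2F^\theta_{n_i,n_j}[\theta^*(\alpha_i\alpha_j)\,\Gamma'].
\end{align*}
The sum $\Delta_{\rm tr}$ runs over chains, indices $i_1<\dots<i_s$, and decompositions $n_{i_l}=a_l+b_l$ into positive parts. In $\Delta_{\rm per}$, $\theta$ runs over the persistent boundary data.
\end{prop}

In the basic case, the generic fibre is smooth and a general fibre over each boundary divisor has one node. Then $\Delta_{\rm per}=0$ and $s=1$. If also $\mu_1=1$, the two orderings of the branches add up to Ran's coefficient $ab(a+b)/2$.

\begin{proof}
By \eqref{divw}, we must find $\dv(w)$. Where points collide in $U$, use powers of a fibre coordinate $z$ as a frame. The colliding points contribute the confluent Vandermonde determinant $\prod_{i<j}(z(p_i)-z(p_j))^{n_in_j}$ to $w$. This gives the second sum of \eqref{lamG}.

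\emph{The divisors outside $U$.} Let $G\subset D_\n\setminus U$ be a prime divisor of $D_\n$, whose image in $B$ has codimension $h$. At a general point of $G$, suppose that $k\geq1$ of the $p_i$ lie at nodes, and that the ideal is principal at $f$ of the occupied nodes. By \S\ref{ideals}, the subscheme is determined, up to finitely many choices, by the fibre, the other $r-k$ points, and $f$ scalars. Thus
\begin{equation}\label{count}
\dim B+r-1=\dim G\le(\dim B-h)+(r-k)+f,
\end{equation}
that is, $h+(k-f)\le1$.

Each occupied node contributes a nonnegative amount to $k-f$. A transient one forces $h\geq1$. At a persistent one, points that all arrive along the $x$-branch have a limit $(x^n,y)$, which is not principal, and likewise for the $y$-branch. So an occupied persistent node contributes at least $1$ to $k-f$. Hence equality holds in \eqref{count}, and there are three possibilities.
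\begin{enumerate}
\item[(a)] $h=1$. The occupied nodes are transient. Each carries one point $p_{i_l}$ and a principal ideal $(x^{a_l}+c_ly^{b_l})$.
\item[(b)] $h=0$. One node is occupied. It is persistent and carries one point $p_i$. Calling the branch of arrival the $x$-branch, the ideal is $(x^{n_i},y)$.
\item[(c)] $h=0$. One node is occupied. It is persistent and carries a principal ideal and two points $p_i,p_j$, $i<j$, arriving along the $x$- and $y$-branch respectively. The ideal is $(x^{n_i}+cy^{n_j})$, since the degree of a Cartier divisor on each branch is conserved.
\end{enumerate}
Equality in \eqref{count} means that the remaining points and the scalars are general. So $G$ is a component of the locus in $X^r_B\times_BH^m$ underlying a term of $\Delta_{\rm tr}$ or $\Delta_{\rm per}$.

\emph{The multiplicities.} Take a general point of any component of such a locus. Near it, the subscheme splits into parts with disjoint supports. Then $H^m$ is the fibre product over $B$ of the Hilbert schemes of the parts, and $w$ is the product of their Wronskians. The parts at smooth points contribute smooth factors to $D_\n$ and units to $w$, so we omit them.

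In case (a), the fibre product of the $s$ models of Lemma \ref{local}(i) is flat over $B$. It is therefore the schematic closure of its open subset $t_1\cdots t_s\neq0$, and so it equals $D_\n$ locally. The reduced divisor of $B$ pulls back with multiplicity $n_{i_1}\cdots n_{i_s}$, and $w^2$ is a unit times $\prod t_l^{a_lb_l}$. So $w$ has order $\frac12n_{i_1}\cdots n_{i_s}\sum a_lb_l\mu_l$. The sum $\Delta_{\rm tr}$ covers each such divisor $2^s$ times, once for each ordering of the branches, which accounts for its coefficient.

In case (b), $D_\n$ is locally the $x$-branch times $B$, with $p_i=(\xi,0)$. In the frame $1,x,\dots,x^{n_i-1}$, the eigenvector argument of Lemma \ref{local} shows that $w$ is a nonzero constant times $\xi^{\binom{n_i}2}$. In case (c), Lemma \ref{local}(ii) gives the order $n_in_j(n_i+n_j)/2$. In these two cases the branch of $p_i$ fixes the ordering. If both orderings give the same divisor, they describe different local components of $D_\n$ along it, and their orders add. This gives $\Delta_{\rm per}$.

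Now multiply \eqref{divw} by $\prod p_i^*\alpha_i$ and push forward to $H^m$.
\end{proof}

\subsection{The module}

\begin{defn}\label{def}
The \emph{tautological module} $T^m_R=T^m_R(X/B)$ is defined by recursion on $m$, for all families and all $R$ at once. For a boundary datum $\theta$, let $R^\theta$ be the algebra generated by $\phi^*R,\theta_x,\theta_y$, and put
\[
T^k_\theta=\Q[\psi_x,\psi_y,\theta^*R]\cdot T^k_{R^\theta}(X^\theta/B^\theta)\subset A_\bullet(H^k_\theta).
\]
Then $T^m_R\subset A_\bullet(H^m)$ is the $\Q$-span of
\begin{enumerate}
\item the twisted diagonals $\Gamma_\n[\alpha]$, with $\sum n_i=m$ and $\alpha_i\in R$;
\item the twisted node scrolls $F^\theta_{a,b}[\beta]$ and the twisted node sections $\lambda F^\theta_{a,b}[\beta]$, with $\beta\in T^{m-a-b}_\theta$.
\end{enumerate}
\end{defn}

These are the generators of \cite{taut}. There, arbitrary classes from the bases are also allowed as coefficients, which can only enlarge the module.

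\begin{proof}[Proof of Theorem \ref{module}]
We use induction on $m$, the case $m=0$ being trivial. By the inductive hypothesis, the classes $e_{a,b}$ and $N(\phi^*\gamma)$ preserve $T^k_\theta$ for $k<m$. So \eqref{lamF} converts node sections into classes $Q$ and back, and $T^m_R$ is also spanned by
\begin{equation}\label{gens}
\Gamma_\n[\alpha],\qquad F_{a,b}[\beta],\qquad Q_{a,b}[\beta]\ \ (a+b\geq3),
\end{equation}
with $\beta$ in the appropriate $T^k_\theta$. Formulas \eqref{lamG}, \eqref{lamF} and \eqref{lamQ} show that $\lambda$ preserves this span.

The cycle of the universal subscheme over $D_\n$ is $\sum n_i[p_i]$. Over $F_{a,b}$ and $Q_{a,b}$, by construction and \eqref{push}, it is the image of the universal cycle of $X^\theta$ plus $(a+b)[\theta]$ and $(a+b-1)[\theta]$ respectively. Therefore
\begin{align*}
N(\gamma)\,\Gamma_\n[\alpha]&=\textstyle\sum_in_i\,\Gamma_\n[\dots,\gamma\alpha_i,\dots],\\
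N(\gamma)\,F_{a,b}[\beta]&=F_{a,b}\big[(N(\phi^*\gamma)+(a+b)\theta^*\gamma)\beta\big],\\
N(\gamma)\,Q_{a,b}[\beta]&=Q_{a,b}\big[(N(\phi^*\gamma)+(a+b-1)\theta^*\gamma)\beta\big].
\end{align*}
So the norms preserve the span as well.
\end{proof}

\section{Transfer and Chern numbers}

We now pass from $H^m$ to $H^{m+1}$, show that tautological classes remain tautological, and deduce the main theorem.

\subsection{The projectivized ideal and the transfer theorem}\label{transfer}
Let $W=\PP(\I)$ be the projectivization of the universal ideal on $H^m\times_BX$, with projections $q_m:W\to H^m$ and $\rho:W\to X$. On $W\times_BX$, the ideal $\I$ surjects onto $\OO(1)$ placed on the graph of $\rho$. The kernel defines a morphism $q_{m+1}:W\to H^{m+1}$. Thus a point of $W$ is an ideal together with a subideal of colength one in it. For every vector bundle $E$ on $X$ there is an exact sequence
\begin{equation}\label{split}
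0\to\rho^*E\otimes\OO(1)\to q_{m+1}^*\Lambda_{m+1}(E)\to q_m^*\Lambda_m(E)\to0.
\end{equation}

\begin{lem}\label{flat}
The map $q_m$ is flat, and its fibres are reduced curves. The fibre over $Z\subset X_b$ is $X_b$ with a line inserted at each node where the ideal of $Z$ is not principal.
\end{lem}

\begin{proof}
The sheaf $\I$ is flat over $H^m$. Where the ideal of $Z$ is principal, $\I$ is therefore invertible and $W=H^m\times_BX$. At any other point the ideal is $(x^a,y^b)$. As a module on the $(x,y)$-plane, this is $\OO/(y)\oplus\OO/(x)$, with two generators and two relations. By flatness and Nakayama's lemma, the presentation lifts to a presentation of $\I$ on $H^m\times\A^2$ near the point. So $W$ is locally cut out of $H^m\times\A^2\times\PP^1$ by two equations, which restrict on the fibre to
\[
yv_0=xv_1=0.
\]
These form a regular sequence and define a reduced chain of three smooth curves. The local criterion gives flatness.
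\end{proof}

For $\gamma\in R$, define the \emph{transfer}
\[
\tau_\gamma:A_\bullet(H^m)\to A_\bullet(H^{m+1}),\qquad
\tau_\gamma\beta=q_{m+1*}(\rho^*\gamma\cap q_m^*\beta).
\]
Sets of $m$ distinct smooth points are dense in $H^m$. Indeed, if this holds for $m$, then flags of such sets are dense in $W$ by the lemma. It then holds for $m+1$, because $q_{m+1}$ is surjective. Over these sets $q_{m+1}$ is \'etale of degree $m+1$, so
\begin{equation}\label{fund}
\tau_1[H^m]=(m+1)[H^{m+1}].
\end{equation}

\begin{thm}[Transfer Theorem]\label{tfr}
We have $\tau_\gamma T^m_R\subset T^{m+1}_R$. More precisely,
\begin{align}
\tau_\gamma\Gamma_\n[\alpha]&=\Gamma_{(\n,1)}[\alpha,\gamma],\label{tauG}\\
\tau_\gamma Q_{a,b}[\beta]&=Q_{a,b}[\tau_{\phi^*\gamma}\beta]+F_{a,b}[\theta^*\gamma\cdot\beta],\label{tauQ}\\
\tau_\gamma F_{a,b}[\beta]&=F_{a,b}[\tau_{\phi^*\gamma}\beta],\label{tauF}
\end{align}
where the transfer on the right is that of $X^\theta/B^\theta$.
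\end{thm}

\begin{proof}
By Lemma \ref{flat}, the pullback of $W$ to any variety over $H^m$ is reduced, and each of its components dominates that variety. So it suffices to identify these components, with their maps to $H^{m+1}\times_BX$. The twists then follow from the projection formula.

The pullback of $W$ to $D_\n$ contains $U\times_BX$ as a dense open subset. It therefore maps birationally onto $D_{(\n,1)}$, which proves \eqref{tauG}.

For the other two formulas we may take $\beta=[V]$, with $V\subset H^k_\theta$ a subvariety. Let $F_V$ be the scroll $F_{a,b}$ over $V$. Let $W^\theta_V$ be the projectivized universal ideal of $X^\theta$ over $V$. It equals $\PP(\J|_V)$, since twisting by a line bundle does not change a projectivization.

The pullback of $W$ by $Q_{a,b}|_V$ is $\PP(\nu_*\J|_V)$. Its part over $\theta$ is $F_V$, by the definition of the scroll. Its part away from $\theta$ is the part of $W^\theta_V$ away from $\theta_x$ and $\theta_y$, and maps to $H^{m+1}$ through $Q_{a,b}$. The latter part is dense in $W^\theta_V$, because no line is inserted at a smooth point. This proves \eqref{tauQ}.

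The left side of \eqref{tauF} comes from $F_V\times_{H^m}W$, and the right side from $W^\theta_V\times_{H^{k+1}_\theta}F_{a,b}$. Where the added point does not lie over $\theta$, these spaces and their maps to $H^{m+1}\times_BX$ coincide, since modifications of an ideal at distinct points commute. This common open subset is dense in the second space, as we just saw. It is dense in the first by Lemma \ref{flat}, because the general ideal of $F_V$ is principal at $\theta$. This proves \eqref{tauF}.

The inclusion now follows by induction on $m$, using the generators \eqref{gens}.
\end{proof}

\subsection{Chern classes}
Let $TC^m_R\subset A^\bullet(H^m)$ be the subalgebra generated by the discriminant $-\lambda$, the norms of the elements of $R$, and the Chern classes of the bundles $\Lambda_m(E)$, for all $E$ whose Chern classes lie in $R$. Any given bundles and marked points are accommodated by including their classes in $R$.

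\begin{thm}[Ran]\label{main}
For every family $X/B$, every $m$ and every $P\in TC^m_R$, the class $P\cap[H^m]$ lies in $T^m_R$. A finite recursion expresses it as a linear combination of twisted diagonals, twisted node scrolls and twisted node sections.
\end{thm}

\begin{proof}
The case $m=0$ is trivial. Assume the result for $m$, and let $P\in TC^{m+1}_R$. On $W$, the sequence \eqref{split} and the additivity of the norm give
\begin{gather*}
c_1(\OO(1))=q_{m+1}^*\lambda-q_m^*\lambda,\qquad
q_{m+1}^*N(\gamma)=q_m^*N(\gamma)+\rho^*\gamma,\\
q_{m+1}^*c(\Lambda_{m+1}(E))=q_m^*c(\Lambda_m(E))\cdot c(\rho^*E\otimes\OO(1)).
\end{gather*}
Substituting these into $P$, we obtain an explicit finite sum
\[
q_{m+1}^*P=\sum_jq_{m+1}^*\lambda^{k_j}\cdot\rho^*\gamma_j\cdot q_m^*P_j,
\qquad\gamma_j\in R,\quad P_j\in TC^m_R.
\]
By \eqref{fund} and the projection formula,
\begin{equation}\label{recursion}
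P\cap[H^{m+1}]=\frac1{m+1}\sum_j\lambda^{k_j}\,\tau_{\gamma_j}\big(P_j\cap[H^m]\big).
\end{equation}
The inductive hypothesis, Theorem \ref{tfr} and Theorem \ref{module} write the right side explicitly in terms of the generators of $T^{m+1}_R$.
\end{proof}

Chern numbers are obtained by pushing forward to $B$. A scroll $F_{a,b}[\beta]$ has image zero, being pulled back to a $\PP^1$-bundle. The classes $Q_{a,b}[\beta]$ and $\lambda F_{a,b}[\beta]$ have the same image as $\beta$. A diagonal $\Gamma_\n[\alpha]$ has image $\prod\pi_*\alpha_i\cap[B]$, since $D_\n\to X^r_B$ is birational.

\section{Examples in low degree}

In the first two examples, $X$ is a smooth surface fibred over a smooth complete curve, with $\sigma$ singular fibres having one node each. We write $F_{a,b}$ for $\frac12\sum_\theta F^\theta_{a,b}$ and omit trivial twists.

\begin{example}[Double points]
Formula \eqref{lamG} gives
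\[
\lambda\Gamma_{(1,1)}[\alpha_1,\alpha_2]=-\Gamma_{(2)}[\alpha_1\alpha_2],\qquad
\lambda\Gamma_{(2)}[\alpha]=\Gamma_{(2)}[\omega\alpha]-F_{1,1}[\theta^*\alpha].
\]
By Porteous' formula, the double points of a map to $\PP^3$ are counted by $(c_1^3-2c_1c_2)(\Lambda_2(L))$. On $W$ this bundle has Chern roots $L_1$ and $L_2+\lambda$, where $L_i$ is pulled back from the $i$-th point. So the number is
\[
\tfrac12\int_W\sum_{i=0}^3L_1^i(L_2+\lambda)^{3-i}
=\tfrac12\big(2dL^2-6L^2-4L\omega-(\omega^2-\sigma)\big),
\]
which is \eqref{double}. For a general pencil of plane conics, $d=2$, $L^2=L\omega=1$, $\omega^2=-3$ and $\sigma=3$. The number is then $0$, as it must be.
\end{example}

\begin{example}[The discriminant for three points]
We have $\Gamma_{(1,1,1)}=6[H^3]$ and
\begin{align*}
\lambda\Gamma_{(1,1,1)}&=-3\Gamma_{(2,1)},\\
\lambda\Gamma_{(2,1)}&=\Gamma_{(2,1)}[\omega,1]-2\Gamma_{(3)}-F_{1,1}[\Gamma_{(1)}],\\
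\lambda\Gamma_{(3)}&=3\Gamma_{(3)}[\omega]-3F_{1,2}-3F_{2,1}.
\end{align*}
The degree of $\lambda^2$ is $-8\omega^2$ on $\Gamma_{(2,1)}[\omega,1]$, and $9\omega^2-6\sigma$ on $\Gamma_{(3)}$. On $F_{1,1}[\Gamma_{(1)}]$ it is $\sigma\deg(e_{2,1}+e_{1,2})=-6\sigma$. Hence
\[
\int_{H^3}\lambda^4=13\omega^2-9\sigma,
\]
in agreement with \cite{taut}.
\end{example}

\begin{example}[Persistent nodes]
Let $X$ be a single connected curve of arithmetic genus $g$ with $\delta$ nodes, so that there are $2\delta$ boundary data. Then
\[
\lambda\Gamma_{(1,1)}=-\Gamma_{(2)}-\sum_\theta F^\theta_{1,1},\qquad
\lambda\Gamma_{(2)}=\Gamma_{(2)}[\omega]-\sum_\theta Q^\theta_{2,1}.
\]
Thus $2\int_{H^2}\lambda^2=-(2g-2-2\delta)-2\delta=2-2g$, the same value as for a smooth curve of genus $g$.
\end{example}

\end{document}
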